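\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nonumbercorollary}{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{nonumberremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathbb{E}}\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\title{Fixed points of elementary abelian actions in positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

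\begin{document}

\begin{abstract}
Fang and Rong classified the positively curved manifolds with an isometric action of $\Z_p^r$ of large rank, provided that the prime $p$ exceeds a rapidly growing function of the dimension. We show that this function can be replaced by a universal constant. The main step is to prove that the fixed point set of a group of isometries of a closed, non-negatively curved $n$-manifold has at most $C^n$ components.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A natural problem in the study of positive sectional curvature is to decide which theorems about torus actions remain true for finite groups. The model case is the theorem of Grove and Searle that a torus acting effectively and isometrically on a closed, positively curved $n$-manifold has rank at most $(n+1)/2$, with equality only for spheres, lens spaces, and real or complex projective spaces (see \cite{GroveSearle}). Wilking later determined the homotopy type when the rank is about half of this (see \cite{Wilking2003}).

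Fang and Rong posed the corresponding classification problem for the groups $\Z_p^r$ (see \cite{FangRong}). They solved it for maximal rank, and for three quarters of the maximal rank, when $p\geq p(n)$. In odd dimensions they also require a commuting circle action. The number $p(n)$ is Gromov's bound for the total Betti number, for which one may take $10^{10n^4}$ (see \cite{Gromov}, \cite{Abresch}, and \cite{Wilking2007}). Thus for any given prime, their theorems apply in only finitely many dimensions.

The role of $p(n)$ is to produce a fixed point, and fixed points need not exist when $p$ is small compared to $n$. For example, the Heisenberg group acting on $\mathbb{C}^p$ and the diagonal matrices acting on $\mathbb{C}^\ell$ together induce a fixed point free action of $\Z_p^{\ell+1}$ on $\CP^{p\ell-1}$. The recent work on this problem, by Kennard, Khalili Samani, and Searle for $p=2$ and by Ghazawneh and Abdullah--Searle for odd $p$, takes the existence of a fixed point as a hypothesis (see \cite{KKS}, \cite{Ghazawneh}, and \cite{AbdullahSearle}). Our main result needs neither this hypothesis nor any relation between $p$ and $n$.

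\begin{main}\label{thm:rank}
There is a universal constant $p_0$ such that the following holds for all primes $p\geq p_0$. Let $M^n$ be a closed, simply connected Riemannian manifold with positive sectional curvature, and set $m=\lfloor n/2\rfloor$. Let $G=\Z_p^r$ if $n$ is even and $G=S^1\times\Z_p^r$ if $n$ is odd, and suppose that $G$ acts effectively and isometrically on $M$.
\begin{enumerate}
\item We have $r\leq m$. If $r=m$, then $M$ is homeomorphic to $\s^n$ or $\CP^m$.
\item If $n$ is even and $r\geq\frac{3n+6}{8}$, or if $n$ is odd and $r\geq\frac{3n+1}{8}$, then $M$ is homotopy equivalent to $\s^n$ or $\CP^m$.
\end{enumerate}
\end{main}

The rank bounds are those of \cite[Theorems A--D]{FangRong}. We deduce Theorem \ref{thm:rank} from a fixed point theorem whose hypothesis approaches Wilking's bound $\frac n4+1$ as $p$ grows.

\begin{main}\label{thm:fixed point}
Let $p$ be any odd prime, let $M^n$ and $G$ be as in Theorem \ref{thm:rank}, and let $C$ be the constant of Theorem \ref{thm:components} below. If
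$$r>\frac n4+1+\frac{\log C}{\log p}\,n,$$
then $G$ has a fixed point if $n$ is even, and an orbit which is a circle if $n$ is odd.
\end{main}

Both theorems rest on the following estimate, which requires only non-negative curvature.

\begin{main}\label{thm:components}
There is a universal constant $C$ such that the fixed point set of any group of isometries of a closed, connected Riemannian $n$-manifold with non-negative sectional curvature has at most $C^n$ components.
\end{main}

\begin{nonumberremark}
Exponential growth is necessary, since $-1$ has $2^n$ fixed points on a flat torus. For isolated fixed points, the bound $2^n$ follows from Perelman's version of a volume argument of Danzer and Gr\"unbaum (see \cite{DanzerGrunbaum} and \cite{Lebedeva}). For components of positive dimension, bounds depending only on $n$ follow from Gromov's theorem in the case of $p$-groups and tori, and from Fujioka's work on extremal subsets \cite{Fujioka}. For $p$-groups and tori, Theorem \ref{thm:components} with $C=2$ would follow from Gromov's conjecture that the total Betti number is at most $2^n$.
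\end{nonumberremark}

\begin{nonumberremark}
Our constants $C$ and $p_0$ are very large. Theorem \ref{thm:rank} remains open for small primes, and in odd dimensions we have not removed the circle.
\end{nonumberremark}

There is also an application to fundamental groups. Rong proved that, in the presence of circle symmetry, $\pi_1(M)$ has a cyclic subgroup whose index is bounded by a super-exponential function of $n$ (see \cite{Rong1999} and the discussion in \cite{Kennard}). For abelian subgroups of odd order we obtain an exponential bound.

\begin{nonumbercorollary}
If a circle acts non-trivially and isometrically on a closed, positively curved manifold $M^n$, then every abelian subgroup of odd order in $\pi_1(M)$ has a cyclic subgroup of index at most $C^n$. In particular, $\Z_p\times\Z_p\not\subseteq\pi_1(M)$ for $p>C^n$.
\end{nonumbercorollary}

We now describe the proofs. The starting point is an obstruction of Khalili Samani \cite[Lemma 4.1]{KhaliliSamani}, which generalizes one of Kennard \cite{Kennard}. She considers a maximal cyclic subgroup $H$ of a group $\Gamma$ and shows, by means of a Synge type theorem, that $\Gamma/H$ permutes freely the components fixed by $H$ in the orbit space of a circle action. Hence $|\Gamma/H|$ divides a Lefschetz number, which she can compute because the rational cohomology is given. We run her argument for a maximal isotropy group. As the cohomology is unknown here, we count the components by Theorem \ref{thm:components} instead. This gives an isotropy group of corank at most $n\log C/\log p$, and the theorems of Frankel and Wilking recover the rest of the group. It is essential that the exponent in Theorem \ref{thm:components} is linear in $n$.

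To prove Theorem \ref{thm:components}, we pass to smaller and smaller balls, keeping at each scale as many components as possible. As in Gromov's proof of the Betti number theorem, the components that are lost give rise to critical points of distance functions. We show that the directions to these points at different scales are almost uncorrelated, so that all scales must share the $n$ dimensions of a single tangent space. The difficulty is that the critical points move when the center of the ball moves. We overcome it by adjusting each center with a gradient flow (see Lemma \ref{lem:balance}).

Section \ref{sec:preliminaries} collects the results we use, and Section \ref{sec:components} contains the proof of Theorem \ref{thm:components}. In Section \ref{sec:isotropy} we find large isotropy groups and prove the Corollary. Theorems \ref{thm:fixed point} and \ref{thm:rank} are proved in Sections \ref{sec:fixed point} and \ref{sec:rank}, respectively.

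\section{Preliminaries}\label{sec:preliminaries}

We first recall some theorems on positive curvature, then the gradient flows of squared distance functions, and finally we prove a lemma on Gaussian vectors. Manifolds are connected unless stated otherwise.

\begin{theorem}[Frankel \cite{Frankel}, Wilking {\cite[Theorem 2.1]{Wilking2003}}]\label{thm:connectedness}
Let $N_1$ and $N_2$ be closed, totally geodesic submanifolds of codimensions $k_1\leq k_2$ in a closed, positively curved manifold $M^n$. The inclusion $N_i\to M$ is $(n-2k_i+1)$-connected. If $k_1+k_2\leq n$, then $N_1\cap N_2\neq\emptyset$ and the inclusion $N_1\cap N_2\to N_2$ is $(n-k_1-k_2)$-connected.
\end{theorem}

\begin{lemma}[{\cite[Lemma 2.2]{Wilking2003}}]\label{lem:periodicity}
If $N^{n-k}\to M^n$ is an $(n-k-l)$-connected inclusion of closed, orientable manifolds and $n-k-2l>0$, then multiplication by some $e\in H^k(M;\Z)$ maps $H^i(M;\Z)$ to $H^{i+k}(M;\Z)$ surjectively for $l\leq i<n-k-l$ and injectively for $l<i\leq n-k-l$.
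\end{lemma}

\begin{theorem}[Weinstein \cite{Weinstein}, Rong {\cite[Theorem A]{Rong2005}}]\label{thm:Synge}
Let $g$ be an isometry of odd order of a closed, positively curved manifold $M^n$. If $n$ is even, then $g$ has a fixed point. If $n$ is odd and $g$ commutes with a non-trivial isometric circle action, then $g$ preserves an orbit which is a circle.
\end{theorem}

If $M$ is not orientable, the first statement follows by lifting $g$ to an isometry of odd order of the orientable double cover.

Next, let $M$ be closed with non-negative sectional curvature. We write $\log_z x$ for the set of $w\in T_zM$ with $\exp_z w=x$ and $|w|=d(z,x)$. By Toponogov's theorem,
\begin{equation}\label{eq:Toponogov}
d(x,y)\leq|w-v|\qquad\text{for all }w\in\log_zx\text{ and }v\in\log_zy.
\end{equation}
For a finitely supported positive measure $\nu$ on $M$ with total mass $|\nu|$, set
$$\Psi_\nu=\frac12\int d(\cdot,x)^2\,d\nu(x).$$
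This function is semiconcave. Its gradient $\nabla\Psi_\nu(z)$ is the shortest vector of the form $-\int\bar w(x)\,d\nu(x)$, where each $\bar w(x)$ lies in the convex hull of $\log_zx$. The following facts are due to Perelman and Petrunin (see \cite[Sections 1 and 2]{Petrunin}).

\begin{proposition}\label{prop:flow}
Let $\Psi=\Psi_\nu$ with $|\nu|=1$. Every $y\in M$ is the initial point of a unique Lipschitz curve $y_u=\varphi_u(y)$, $u\geq0$, with right derivative $\nabla\Psi(y_u)$. With $s(u)=|\nabla\Psi(y_u)|$, the following hold for all $x,z\in M$.
\begin{enumerate}
\item $\Psi(x)\leq\Psi(z)+\ip{\nabla\Psi(z)}{w}+\frac12d(x,z)^2$ for all $w\in\log_zx$.
\item $\Psi(y_u)-\Psi(y)=\int_0^us^2$.
\item The map $\varphi_u$ is $e^u$-Lipschitz, and $e^{-u}s(u)$ is non-increasing.
\item $\frac{d}{du}\frac12d(y_u,x)^2\leq\Psi(y_u)-\Psi(x)+\frac12d(y_u,x)^2$ for almost all $u$.
\end{enumerate}
\end{proposition}

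Here the second assertion of (3) follows from the first, and (4) follows from (1) and the first variation formula.

The last result is a form of Sudakov's inequality in which the distribution of the chosen point is prescribed. Its proof uses resampling from a posterior distribution, a standard device in Bayesian inference.

\begin{lemma}\label{lem:Gauss}
Let $I$ be uniformly distributed on a set with $A$ elements, and let $X$ be a finitely valued random vector in $\R^n$ with $|X|\leq R$. Suppose that values of $X$ belonging to different values of $I$ are at distance at least $\delta$. Then $(I,X)$ can be coupled with a standard Gaussian vector $\xi$ so that
$$\E\ip{\xi}{X}\geq\frac{\delta^2}{20R}\sqrt{\log A}.$$
\end{lemma}

\begin{proof}
We may assume that $A\geq2$. Define $t>0$ by $t^2R^2=\frac12\log A$. Take $\xi$ independent of $(I,X)$ and set $Y=tX+\xi$. Given $Y$, let $(I',X')$ be an independent sample from the conditional distribution of $(I,X)$. Then $(I',X',Y)$ and $(I,X,Y)$ have the same distribution, so
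$$\E\ip{\xi}{X'}=\E\ip{Y}{X}-t\,\E\ip{X}{X'}=\frac t2\,\E|X-X'|^2\geq\frac{t\delta^2}{2}\,\Prob(I\neq I').$$
Let $f_i(Y)=\Prob(I=i\mid Y)$, and let $\|\cdot\|$ be the $L^2$-norm for the standard Gaussian measure. Given $(I,X)$, the density of $Y$ with respect to this measure has norm $e^{t^2|X|^2/2}\leq A^{1/4}$. Since $\sum_if_i^2\leq1$, two applications of the Cauchy--Schwarz inequality give
$$\Prob(I=I')\leq\frac1A\sum_iA^{1/4}\|f_i\|\leq A^{-1/4}<\frac67.$$
Hence $\E\ip{\xi}{X'}\geq t\delta^2/14$, and $(I',X',\xi)$ is the required coupling.
\end{proof}

\section{Components of fixed point sets}\label{sec:components}

In this section we prove Theorem \ref{thm:components}. Let $M^n$ be closed and non-negatively curved, let $K$ be a group of isometries, and let $Z=M^K$. We may assume that $K$ is compact and $Z\neq\emptyset$. Then $Z$ is a finite disjoint union of closed submanifolds.

All measures in this section are finitely supported on $Z$. The functions $\Psi_\nu$ are therefore $K$-invariant. By uniqueness their gradient flows commute with $K$, so they map each component of $Z$ into itself.

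\subsection{Nearest points and balanced measures}

The first lemma is the usual consequence of criticality (cf.\ \cite{Gromov}).

\begin{lemma}\label{lem:foot}
Let $z\in Z$, and let $y$ be a point nearest to $z$ on some component of $Z$. Then
$$d(x,y)^2\geq d(x,z)^2-d(y,z)^2\qquad\text{for all }x\in M.$$
\end{lemma}

\begin{proof}
The set $\log_yz$ is $K$-invariant and normal to $Z$. The average of a $K$-orbit in it is both normal and tangent to $Z$, so it vanishes. Hence, given $w\in\log_yx$, there is $v\in\log_yz$ with $\ip{w}{v}\geq0$. Now apply \eqref{eq:Toponogov}.
\end{proof}

\begin{definition}
A pair $(\nu,z)$ with $z\in Z$ is \emph{$\rho$-balanced} if
$$\Psi_\nu(x)\leq\Psi_\nu(z)+|\nu|\left(\rho^2+d(x,z)^2\right)\qquad\text{for all }x\in M.$$
\end{definition}

This condition is unchanged when $\nu$ is multiplied by a positive constant. The next lemma improves it by flowing for a bounded time and then adding one atom. What matters is that the radius shrinks like $\eps^{3/2}$, while the mass grows only like $\eps^{-1}$.

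\begin{lemma}\label{lem:balance}
There is a universal constant $C_0$ with the following property. Let $0<\eps\leq\frac1{32}$, let $\Psi=\Psi_\nu$ with $|\nu|=1$, and suppose that $y\in Z$ satisfies
\begin{equation}\label{eq:almost balanced}
\Psi(x)\leq\Psi(y)+4\left(\rho^2+d(x,y)^2\right)\qquad\text{for all }x\in M.
\end{equation}
Then there exist $t\in[0,\frac18]$ and $q\in Z$ such that $z=\varphi_t(y)$ satisfies
$$d(y,z)\leq\rho,\qquad|\nabla\Psi(z)|\leq13\rho,\qquad d(z,q)\leq13\eps\rho,$$
and such that $(\nu+\eps^{-1}\delta_q,z)$ is $C_0\eps^{3/2}\rho$-balanced.
\end{lemma}

\begin{proof}
Rescale the metric so that $\rho=1$. We use the notation of Proposition \ref{prop:flow}, and the constants implied by $O(\cdot)$ are universal. Let $J=\int_0^{1/8}s^2$. For $u\leq\frac18$ we have $d(y,y_u)^2\leq J/8$. Taking $x=y_{1/8}$ in \eqref{eq:almost balanced} gives $J\leq4+J/2$. Hence $J\leq8$ and $d(y,y_u)\leq1$.

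It follows that $s^2\leq128$ somewhere on $[0,\frac1{16}]$. Since $e^{-u}s(u)$ is non-increasing, $s\leq13$ on $[\frac1{16},\frac18]$. This interval contains at least $1/(32\eps)$ consecutive intervals of length $\eps$. On one of them, say $[t,t+\eps]$, the function $e^{-u}s(u)$ drops by $O(\eps)$. Set $z=y_t$, $q=y_{t+\eps}$, and $\sigma=s(t)$. For $u\in[t,t+\eps]$ we then have
\begin{equation}\label{eq:linear}
s(u)=\sigma+O(\eps),\qquad d(z,y_u)\leq13\eps,\qquad\Psi(y_u)=\Psi(z)+\sigma^2(u-t)+O(\eps^2).
\end{equation}
Only the last assertion of the lemma remains to be shown.

By Proposition \ref{prop:flow}(1) and \eqref{eq:linear}, $\sigma\,d(z,q)\geq\sigma^2\eps-O(\eps^2)$. Therefore
\begin{equation}\label{eq:straight}
\frac{d(z,q)^2}{2\eps}\geq\sigma\,d(z,q)-\frac{\sigma^2\eps}{2}\geq\frac{\sigma^2\eps}{2}-O(\eps^2).
\end{equation}
Next, average Proposition \ref{prop:flow}(4) over $[t,t+\eps]$. Using \eqref{eq:linear} and the estimate $\frac12d(y_u,x)^2\leq d(z,x)^2+O(\eps^2)$, we obtain
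$$\frac{d(q,x)^2-d(z,x)^2}{2\eps}\leq\Psi(z)+\frac{\sigma^2\eps}{2}-\Psi(x)+d(z,x)^2+O(\eps^2).$$
Let $\nu'=\nu+\eps^{-1}\delta_q$, so that $\Psi_{\nu'}=\Psi+d(\cdot,q)^2/(2\eps)$. Combining the last inequality with \eqref{eq:straight} gives
$$\Psi_{\nu'}(x)\leq\Psi_{\nu'}(z)+\Big(1+\frac1{2\eps}\Big)d(z,x)^2+O(\eps^2).$$
Since $|\nu'|=1+\eps^{-1}$, the error term is $|\nu'|\,O(\eps^3)$, and the lemma follows.
\end{proof}

\subsection{Descent through the scales}\label{sec:descent}

Fix $\eps\leq\frac1{32}$ with $C_0\eps^{1/2}\leq\frac18$, and set
$$\theta=C_0\eps^{3/2}\leq\eps/8,\qquad\rho_l=\theta^l\diam M.$$
For $l\geq0$ we construct a $\rho_l$-balanced pair $(\nu_l,z_l)$ and a non-empty set $\mathcal S_l$ of components of $Z$, each within distance $\rho_l$ of $z_l$. We write $H_l=|\nu_l|$. To begin, take any $z_0\in Z$, let $\nu_0=\delta_{z_0}$, and let $\mathcal S_0$ consist of all components.

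Suppose that step $l$ is complete. On each member of $\mathcal S_l$, choose a point nearest to $z_l$. Among these points, let $Y_l$ be a maximal subset with pairwise distances greater than $\theta\rho_l/2$. Let $A_l=|Y_l|$, and let $\mu_l$ be the uniform probability measure on $Y_l$. By maximality, some $y\in Y_l$ lies within $\theta\rho_l/2$ of at least $|\mathcal S_l|/A_l$ of the chosen points. Let $\mathcal S_{l+1}$ be the set of components containing these points. Thus
\begin{equation}\label{eq:loss}
|\mathcal S_l|\leq A_l\,|\mathcal S_{l+1}|.
\end{equation}

We claim that $y$ and $\nu=(\nu_l+H_l\mu_l)/(2H_l)$ satisfy \eqref{eq:almost balanced} with $\rho=\rho_l$. Lemma \ref{lem:foot} gives $\Psi_{\nu_l}(z_l)\leq\Psi_{\nu_l}(y)+\frac12H_l\rho_l^2$. Since $(\nu_l,z_l)$ is $\rho_l$-balanced and $d(x,z_l)^2\leq2\rho_l^2+2d(x,y)^2$, it follows that
$$\Psi_{\nu_l}(x)\leq\Psi_{\nu_l}(y)+H_l\left(\tfrac72\rho_l^2+2d(x,y)^2\right).$$
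In addition, $\Psi_{\mu_l}(x)\leq\frac12(d(x,y)+2\rho_l)^2\leq\Psi_{\mu_l}(y)+4\rho_l^2+d(x,y)^2$. Averaging proves the claim.

Let $z_{l+1}=\varphi_t(y)$ and $q_l$ be the points given by Lemma \ref{lem:balance}, and set
$$\nu_{l+1}=\nu_l+H_l\mu_l+\frac{2H_l}{\eps}\delta_{q_l}.$$
Then $(\nu_{l+1},z_{l+1})$ is $\rho_{l+1}$-balanced. The map $\varphi_t$ is $2$-Lipschitz and preserves each component of $Z$, so every member of $\mathcal S_{l+1}$ lies within $\rho_{l+1}$ of $z_{l+1}$. This completes the construction. Since $H_{l+1}\leq4H_l/\eps$, we have
\begin{equation}\label{eq:decay}
H_{l+1}\rho_{l+1}\leq\tfrac12H_l\rho_l.
\end{equation}

Distinct components are at positive distance from each other, so $|\mathcal S_L|=1$ for some $L\geq1$. Set $z=z_L$. From $d(z_l,z_{l+1})\leq2\rho_l$ we get, for $l<L$ and $y\in Y_l$,
\begin{equation}\label{eq:distances}
d(z,z_l)\leq4\rho_l,\qquad d(z,y)\leq5\rho_l,\qquad d(z,q_l)\leq4\rho_{l+1}+13\eps\rho_l\leq14\eps\rho_l.
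\end{equation}

\subsection{Conclusion of proof}

We now compare all of the scales in $T_zM$. Let $\nu^*=\nu_{L-1}+H_{L-1}\mu_{L-1}$. Lemma \ref{lem:balance} gives $|\nabla\Psi_{\nu^*}(z)|\leq26H_{L-1}\rho_{L-1}$. By the description of the gradient, we can choose for each $x$ in the support of $\nu^*$ a finitely supported probability measure $\pi_x$ on $\log_zx$ whose mean $\bar w(x)$ satisfies $\int\bar w\,d\nu^*=-\nabla\Psi_{\nu^*}(z)$.

For $l<L$, the measure $\nu^*-\nu_l$ is a sum of terms $H_j\mu_j$ and $2H_j\eps^{-1}\delta_{q_j}$ with $j\geq l$. Since $|\bar w(x)|\leq d(z,x)$, the estimates \eqref{eq:decay} and \eqref{eq:distances} imply that
\begin{equation}\label{eq:mean}
\Big|\int\bar w\,d\nu_l\Big|\leq26H_l\rho_l+\sum_{j\geq l}(5+28)H_j\rho_j\leq100H_l\rho_l.
\end{equation}

For $l<L$, define a random vector $X_l\in T_zM$ by choosing $y\in Y_l$ uniformly and then choosing a vector according to $\pi_y$. Let $\bar X_l$ be its mean.

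\begin{lemma}\label{lem:covariance}
If $k<l<L$, then for every coupling of $X_k$ and $X_l$,
$$\E\ip{X_k-\bar X_k}{X_l-\bar X_l}\leq530\cdot2^{k-l}\rho_k\rho_l.$$
\end{lemma}

\begin{proof}
Let $x\in M$ and $y\in Y_l$, and let $w\in\log_zx$ and $v\in\log_zy$. By \eqref{eq:Toponogov}, $2\ip wv\leq d(z,x)^2+d(z,y)^2-d(x,y)^2$. Applying Lemma \ref{lem:foot} to $z_l$ and $y$, and using \eqref{eq:distances}, we find that
\begin{equation}\label{eq:one-sided}
\ip wv\leq\Delta(x),\qquad\text{where }\Delta(x)=\tfrac12\left(d(z,x)^2-d(z_l,x)^2\right)+13\rho_l^2.
\end{equation}
The right-hand side does not depend on $y$. This has two consequences. First, $\E\ip{X_k}{X_l}\leq\int\Delta\,d\mu_k$ for every coupling. Second, the function $f(x)=\Delta(x)-\ip{\bar w(x)}{\bar X_l}$ is non-negative on the support of $\nu^*$. Since $H_k\mu_k\leq\nu_l\leq\nu^*$, we obtain
$$\E\ip{X_k-\bar X_k}{X_l-\bar X_l}\leq\int f\,d\mu_k\leq\frac1{H_k}\int f\,d\nu_l.$$
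Because $(\nu_l,z_l)$ is $\rho_l$-balanced, \eqref{eq:distances} and \eqref{eq:mean} give
$$\int f\,d\nu_l=\Psi_{\nu_l}(z)-\Psi_{\nu_l}(z_l)+13H_l\rho_l^2-\Big\langle\int\bar w\,d\nu_l,\bar X_l\Big\rangle\leq(17+13+500)H_l\rho_l^2.$$
Finally, $H_l\rho_l^2/H_k\leq2^{k-l}\rho_k\rho_l$ by \eqref{eq:decay}.
\end{proof}

Set $a_l=\sqrt{\log A_l}$. We have $|X_l|\leq5\rho_l$, and by \eqref{eq:Toponogov} the values of $X_l$ belonging to different points of $Y_l$ are at distance at least $\theta\rho_l/2$. Lemma \ref{lem:Gauss} therefore couples $X_l$ with a standard Gaussian vector $\xi$ in $T_zM$ so that $\E\ip{\xi}{X_l}\geq\theta^2\rho_la_l/400$. We realize these couplings simultaneously by making the $X_l$ conditionally independent given $\xi$. Let
$$V=\sum_{l<L}\frac{a_l}{\rho_l}(X_l-\bar X_l),\qquad S=\sum_{l<L}a_l^2.$$
Then $\E\ip{\xi}{V}\geq\theta^2S/400$. On the other hand, Lemma \ref{lem:covariance} and the inequality $2a_ka_l\leq a_k^2+a_l^2$ show that
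$$\E|V|^2\leq25S+530\sum_{k<l}2^{k-l}(a_k^2+a_l^2)\leq1085\,S.$$
Since $\E|\xi|^2=n$, the Cauchy--Schwarz inequality yields $S\leq1085\cdot400^2\,\theta^{-4}n$. By \eqref{eq:loss}, the number of components of $Z$ is at most $\prod_{l<L}A_l=e^S$. As $\theta$ is a universal constant, this proves Theorem \ref{thm:components}.

\section{Maximal isotropy groups}\label{sec:isotropy}

The following lemma adapts \cite[Lemma 4.1]{KhaliliSamani}. The action is no longer assumed to be free, and Theorem \ref{thm:components} takes the place of the Lefschetz number.

\begin{lemma}\label{lem:isotropy}
Let $\Gamma$ be an abelian group of odd order acting isometrically on a closed, positively curved manifold $M^n$.
\begin{enumerate}
\item If $n$ is even, then a subgroup of index at most $C^n$ has a fixed point.
\item If $n$ is odd and $\Gamma$ commutes with a non-trivial isometric circle action, then a subgroup of index at most $C^n$ preserves an orbit which is a circle.
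\end{enumerate}
\end{lemma}

\begin{proof}
If $n$ is even, choose $x\in M$ whose isotropy group $H$ has maximal order, and set $K=H$. If $n$ is odd, choose a circle orbit $S^1x$ whose stabilizer $H\subseteq\Gamma$ has maximal order. The isotropy group of $S^1\times\Gamma$ at $x$ is then finite and projects onto $H$. Let $K$ be its subgroup of elements of odd order, which also projects onto $H$.

Let $F$ be the component of $M^K$ containing $x$. It is totally geodesic, and it has even codimension because $|K|$ is odd. If $n$ is even, $H$ fixes every point of $F$. If $n$ is odd, the circle acts non-trivially on $F$, and $H$ preserves every orbit in $F$.

The group $\Gamma$ commutes with $K$, so it permutes the components of $M^K$. Suppose that $g\in\Gamma$ preserves $F$. By Theorem \ref{thm:Synge}, $g$ fixes a point of $F$ or preserves a circle orbit in $F$, according to the parity of $n$. (This is trivial if $\dim F\leq1$.) The same point or orbit is preserved by $H$, so $g\in H$ by maximality. Hence $F$ has $|\Gamma/H|$ distinct translates, and $|\Gamma/H|\leq C^n$ by Theorem \ref{thm:components}.
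\end{proof}

\begin{proof}[Proof of the Corollary]
By Synge's theorem we may assume that $n$ is odd. The universal cover is closed, and it carries an isometric circle action commuting with $\pi_1(M)$ (see \cite[Theorem I.9.1]{Bredon}). Apply Lemma \ref{lem:isotropy} to the given subgroup. The resulting group acts freely by rotations on a circle, so it is cyclic.
\end{proof}

\section{Proof of Theorem \ref{thm:fixed point}}\label{sec:fixed point}

Let $M$, $G$, and $m$ be as in Theorem \ref{thm:fixed point}. We treat the two parities together.

\begin{notation}
A point $x\in M$ is \emph{admissible} if $n$ is even, or if $n$ is odd and $S^1x$ is a circle. A \emph{minimal orbit} is a fixed point of $G$ if $n$ is even, and a $G$-orbit which is a circle if $n$ is odd. For admissible $x$, the isotropy group $G_x$ is finite. We write $E_x\cong\Z_p^{s(x)}$ for its subgroup of elements of order dividing $p$.
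\end{notation}

The group $E_x$ acts faithfully on the normal space of the orbit at $x$. Since $p$ is odd, this representation is a sum of $m$ complex characters, and so $s(x)\leq m$. If $x$ lies on a minimal orbit, then $G_x$ projects onto $\Z_p^r$, and so $s(x)\geq r$. In the same way, Lemma \ref{lem:isotropy} provides an admissible point $x$ with
\begin{equation}\label{eq:corank}
s(x)\geq r-\frac{\log C}{\log p}\,n.
\end{equation}

\subsection{An invariant submanifold}

\begin{lemma}\label{lem:invariant}
Suppose that $x$ is admissible and that $s=s(x)$ satisfies $2(m-s+1)<n/2$. Then $x$ lies in a closed, simply connected, totally geodesic, $G$-invariant submanifold $F$ of even codimension $c$, where $2\leq c\leq2(m-s+1)$. The group acting effectively on $F$ is $\Z_p^{r'}$ or $S^1\times\Z_p^{r'}$, according to the parity of $n$, with $r'\geq r-1$.
\end{lemma}

\begin{proof}
Choose $\sigma\in E_x\setminus\{1\}$ whose fixed point component $F$ at $x$ has the least possible codimension $c$. Any $s-1$ characters of $E_x$ have a non-trivial common kernel, so $c\leq2(m-s+1)<n/2$. By Theorem \ref{thm:connectedness}, $F$ is simply connected and meets each of its $G$-translates. These translates are also components of $M^\sigma$, so $F$ is $G$-invariant.

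Let $N\subseteq G_x$ be the kernel of the action on $F$. If $N$ contained $\Z_p\times\Z_p$, then a non-trivial element of this subgroup would fix a non-zero normal vector to $F$ at $x$, contrary to the choice of $\sigma$. Hence the image of $N$ in $\Z_p^r$ has rank at most one, and $G/N$ has the stated form.
\end{proof}

\subsection{Codimension two}

The cohomological part of the next lemma is a familiar use of Wilking's periodicity (cf.\ \cite[Lemma 4.2]{FangRong} and \cite{KKS}).

\begin{lemma}\label{lem:codimension two}
If $c=2$ in Lemma \ref{lem:invariant}, then $M$ is homotopy equivalent to $\s^n$ or $\CP^m$, and $G$ has a minimal orbit.
\end{lemma}

\begin{proof}
We have $n\geq5$, and $F\to M$ is $(n-3)$-connected. By Lemma \ref{lem:periodicity}, multiplication by some $e\in H^2(M;\Z)$ is surjective on $H^i(M;\Z)$ for $1\leq i<n-3$ and injective for $1<i\leq n-3$. As $H^1(M;\Z)=H^{n-1}(M;\Z)=0$, the cohomology vanishes in all odd degrees less than $n$. There are two cases.
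\begin{itemize}
\item \emph{$n$ is odd.} Injectivity shows that the cohomology also vanishes in positive even degrees, so $M$ is a homotopy sphere. Let $E=\langle\zeta\rangle\times\Z_p^r$, where $\zeta\in S^1$ has order $p$. For $E'\subseteq E$, let $n(E')$ be the dimension of $M^{E'}$, or $-1$ if this set is empty. Borel's formula \cite[Chapter XIII]{Borel} states that
$$n-n(E)=\sum_{[E:E']=p}\big(n(E')-n(E)\big).$$
By the same formula for $M^\zeta$, the terms with $\zeta\in E'$ add up to $n(\langle\zeta\rangle)-n(E)<n-n(E)$. Hence some $E'$ with $\zeta\notin E'$ fixes a point that is not fixed by $\zeta$. Since $G=S^1\cdot E'$, the $G$-orbit of this point is a circle.

\item \emph{$n$ is even.} Here $n\geq6$. Choose $\tau\in E_x\setminus\{1\}$ in the kernel of the character normal to $F$ and of $s-2$ of the other characters. Its fixed point component $Q$ at $x$ has codimension less than $n/2$ and is transverse to $F$ at $x$. By Theorem \ref{thm:connectedness}, $Q\to M$ is $2$-connected and $F\cap Q\to Q$ is $(\dim Q-2)$-connected. Lemma \ref{lem:periodicity} with $l=0$ shows that $H^2(Q;\Z)$ is cyclic. Its torsion-free subgroup $H^2(M;\Z)$ is therefore $0$ or $\Z$.

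If $H^2(M;\Z)=0$, then $M$ is a homotopy sphere. Otherwise let $u$ be a generator. Then $eu$ generates $H^4(M;\Z)\cong\Z$ and is a multiple of $u^2$, which forces $e=\pm u$. Periodicity and Poincar\'e duality now show that $M$ has the cohomology ring, and hence the homotopy type, of $\CP^m$.

In the first case $\chi(M)=2$. In the second case $\chi(M)=m+1$ and $\chi(F)=m$. Either way, $G$ acts on a closed submanifold of $M$ whose Euler characteristic is prime to $p$, so it has a fixed point.\qedhere
\end{itemize}
\end{proof}

\subsection{Conclusion of proof}

We induct on $n$. By \eqref{eq:corank} and the hypothesis on $r$, there is an admissible point with $s(x)>\frac n4+1$. Lemma \ref{lem:invariant} applies at this point, and if $c=2$ we are done by Lemma \ref{lem:codimension two}. If $c\geq4$, then
$$r'\geq r-1>\frac n4+\frac{\log C}{\log p}\,n\geq\frac{n-c}4+1+\frac{\log C}{\log p}\,(n-c).$$
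By induction, the action on $F$ has a minimal orbit, and this is a minimal orbit of $G$ in $M$.

\section{Proof of Theorem \ref{thm:rank}}\label{sec:rank}

Choose $p_0$ larger than $C^{16}$ and larger than the Euler characteristic of every closed, positively curved $4$-manifold. The latter is possible by \cite{Gromov}. Let $p\geq p_0$.

We first observe that $G$ has a minimal orbit if $r\geq m$ or if the hypothesis of (2) holds. For $n\leq16$ this follows from Lemma \ref{lem:isotropy}, because $C^n<p$. For $n>16$ we have $r\geq\frac{3n+1}8>\frac n4+1+\frac n{16}$, so Theorem \ref{thm:fixed point} applies. At a point $x$ of a minimal orbit, $r\leq s(x)\leq m$. This proves the inequality in (1). From here on, the argument is essentially that of Fang and Rong.

The hypothesis of (2) implies that
\begin{equation}\label{eq:three quarters}
2(m-r+1)\leq\frac{n+3}4.
\end{equation}
We show by induction on $n$ that \eqref{eq:three quarters}, together with the existence of a minimal orbit, implies the conclusion of (2). Since $r\leq m$, we have $n\geq5$ and hence $\frac{n+3}4<\frac n2$. Thus Lemma \ref{lem:invariant} applies at a point of the minimal orbit, and it gives a submanifold $F$ of codimension $c\leq\frac{n+3}4$. If $c=2$, we use Lemma \ref{lem:codimension two}.

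If $c\geq4$, then $F$ contains the minimal orbit and again satisfies \eqref{eq:three quarters}, because
$$2\Big(m-\frac c2-r'+1\Big)\leq\frac{n+3}4-c+2\leq\frac{n-c+3}4.$$
Hence $F$ is homotopy equivalent to a sphere or a complex projective space. Moreover, $\dim F>m$, and the inclusion $F\to M$ is $m$-connected by Theorem \ref{thm:connectedness}. By Poincar\'e duality, $M$ is homotopy equivalent to a sphere or a complex projective space as well (see \cite[Lemma 4.1]{FangRong} for even $n$). This proves (2).

Finally, suppose that $r=m$. If $n\leq3$, then $M$ is a sphere by the Gauss--Bonnet theorem and the theorem of Hamilton. If $n=4$, we use \cite[Proposition 2.3]{FangRong}, which states that a closed, simply connected, positively curved $4$-manifold with an effective isometric $\Z_p^2$-action and with Euler characteristic less than $p$ is homeomorphic to $\s^4$ or $\CP^2$. If $n\geq5$, then \eqref{eq:three quarters} holds. By Smale's theorem, it remains to treat the case in which $M$ is a homotopy $\CP^m$.

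In this case the $m$ characters at a fixed point are linearly independent. They determine a chain $M^4\subset M^6\subset\dots\subset M^{2m}=M$ of fixed point components in which $M^{2i}$ carries an effective isometric $\Z_p^i$-action. The inclusions are $3$-connected by Theorem \ref{thm:connectedness}, so each $M^{2i}$ is simply connected with $\pi_2(M^{2i})\cong\Z$. Hence $M^4$ is homeomorphic to $\CP^2$, and by (2), $M^{2i}$ is a homotopy $\CP^i$ for $i\geq3$. A homotopy $\CP^i$ that contains a submanifold homeomorphic to $\CP^{i-1}$ with $3$-connected inclusion is homeomorphic to $\CP^i$, by Sullivan's classification (see \cite[Lemma 2.4]{FangRong}). Going up the chain, we conclude that $M$ is homeomorphic to $\CP^m$.

\end{document}
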